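# Tensor products of toroidal modules and conformal blocks of algebraic curves.

Claude

*Autonomous unpublished manuscript*

## Introduction.

The representation theory of an affine Kac-Moody algebra has two layers. The first describes highest weight modules one at a time. The second couples several modules by placing them at the punctures of an algebraic curve, and it leads to conformal blocks, fusion rules and the Verlinde formula [TUY], [Fa]. Toroidal Lie algebras are the analogues of affine algebras in several variables, and they have long been linked with the hope for a higher-dimensional conformal field theory [IKUX], [L]. Their first layer is now well understood. This paper is about the second.

Let $\mathcal R=\mathbb C[t_0^{\pm},\dots,t_N^{\pm}]$ be the ring of functions on the torus $\mathbb T$. The full toroidal Lie algebra
$$\mathfrak g=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D$$
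consists of currents, 1-forms modulo exact forms, and vector fields. Vertex operator modules for its subalgebras were found by Moody, Rao and Yokonuma [MRY], Rao and Moody [EM], Larsson [L], and Berman and Billig [BB]. Billig [B] classified the irreducible bounded $\mathfrak g$-modules of non-zero level. He realized each of them as a Fock space tensored with a highest weight module $F$ for a twisted Virasoro-affine algebra. Pal [P], building on [BF], proved that every irreducible module with finite-dimensional weight spaces and non-zero central character is one of these, after a monomial change of coordinates.

Such a module therefore has a *direction* $w\in\mathbb Z^{N+1}$, with respect to which it is bounded, and a level $c\ne0$. The vertex algebra of [B] sees one direction at a time. We know of no earlier result on how $\mathfrak g$-modules of different directions interact.

In the present paper we take the ordinary tensor product $L=L_1\otimes\dots\otimes L_k$ of modules with distinct directions, and study its coinvariants $L/\mathfrak gL$. The problem involves no curve, but the answer is expressed in terms of curves. We show (Theorem 2.2) that the coinvariants vanish unless there is an algebraic curve in $\mathbb T$ that goes to infinity precisely in the directions $w_1,\dots,w_k$, with equal levels on each of its components. These curves form a scheme $\mathcal M$ of finite type.

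Our main result (Theorem 4.2) computes the coinvariants near every smooth unobstructed curve, in any genus and at any non-zero level. They form the top de Rham cohomology of a $D$-module on $\mathcal M$. The fibre of this $D$-module at a curve $C$ is the space of conformal blocks of $F_1,\dots,F_k$ on $C$, where the $gl_N$-currents are twisted by the conormal bundle of $C$.

As a consequence, fusion rules become ordinary tensor product multiplicities. When $w_1,w_2$ are part of a basis of the lattice, we find all irreducible quotients of $L_1\otimes L_2$ with finite-dimensional weight spaces (Theorem 5.2). Take $N=1$, integrable affine factors, and generic Heisenberg and Virasoro parameters. Subject to explicit conservation laws, we then get
$$\dim{\rm Hom}_{\mathfrak g}(L_1\otimes L_2,L_3^\vee)=\text{the Verlinde number of }\dot{\mathfrak g}\text{ at level }c .$$
For other directions curves of higher genus appear, and their conformal blocks give linearly independent invariants (Theorem 6.3). For $N=1$ and generic parameters this lets us decide, for any independent $w_1,w_2$, which quotients occur and whether their multiplicity is finite (Theorem 6.4).

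Several ideas come from elsewhere. The picture of a toroidal module as living on a space of trajectories is Larsson's [L], and formal loops were related to vertex algebras in [KV]. It is a familiar principle that correlation functions of $\beta\gamma$-systems on a given curve localize on holomorphic maps [BD], [FL]. In our setting the curve itself is produced by $\mathcal K$. That step is an algebraic form of the moment condition of Wermer and of Harvey and Lawson [W], [HL], and we prove it in the style of the Krichever correspondence [SW]. The closest analogue of our three-point invariants is the trivalent intertwiner of Awata, Feigin and Shiraishi [AFS] for the quantum toroidal algebra of $gl_1$.

Two problems remain open. We do not treat repeated directions. Also, when $\mathcal M$ contains singular or obstructed curves, we construct invariants but do not describe all of them.

Section 1 recalls the realization of bounded modules, and Section 2 introduces $\mathcal M$. In Section 3 we reduce the coinvariants to finite-dimensional geometry, and in Section 4 we identify the conformal blocks. Section 5 treats lines, and Section 6 treats curves of higher genus.

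## 1. Toroidal Lie algebras and their bounded modules.

Fix $N\ge1$ and a finite-dimensional simple Lie algebra $\dot{\mathfrak g}$ with its normalized invariant form. Put $\mathcal K=\Omega^1_{\mathcal R}/d\mathcal R$, $\mathcal D={\rm Der}\,\mathcal R$ and $d_a=t_a\partial/\partial t_a$. Let $\mathfrak t$ be the span of $d_0,\dots,d_N$.

In $\mathfrak g=\mathfrak g(\mu,\nu)$ the currents satisfy $[fe,f'e']=ff'[e,e']+(e|e')f'df$. The space $\mathcal K$ is abelian and commutes with the currents, and $\mathcal D$ acts on both by Lie derivatives. The bracket of vector fields is twisted by the cocycle
$$\tau(t^rd_a,t^md_b)=(\mu\,m_ar_b+\nu\,r_am_b)\,t^r\,d(t^m).$$
These formulas are invariant under monomial changes of coordinates.

A *direction* is a primitive vector $w\in\mathbb Z^{N+1}$. It assigns to $t^m$ the order $\langle w,m\rangle$. Choose monomial coordinates $z,y_1,\dots,y_N$ of orders $1,0,\dots,0$.

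**Definition.** A *bounded module of direction $w$ and level $c\neq0$* is an irreducible $\mathfrak t$-weight module with finite-dimensional weight spaces, on which $dz/z\in\mathcal K$ acts by $c$ and the eigenvalues of $z\partial_z$ have real parts bounded from above.

Let $\mathfrak f$ be the twisted Virasoro-affine algebra of [B]. It is a central extension of ${\rm Der}\,\mathbb C[z^\pm]\ltimes\mathbb C[z^\pm]\otimes(\dot{\mathfrak g}\oplus gl_N)$, where $L(j)$ corresponds to $-z^{j+1}\partial_z$. Its fields are $\omega(z)=\sum L(j)z^{-j-2}$, $e(z)$ for $e\in\dot{\mathfrak g}$, and $E_{pa}(z)$. We use the central charges
$$c_{\dot{\mathfrak g}}=c,\quad c_{sl}=1-\mu c,\quad c_{Hei}=N(1-\mu c-N\nu c),\quad c_{VH}=N(\tfrac12-\nu c),\quad c_{Vir}=12c(\mu+\nu)-2N .$$
The bracket with a multiple of the identity matrix $I$ is
$$[a\partial_z+A,\ \psi I]=a\psi'I+{\rm Res}\Big(c_{VH}\,a''+\frac{c_{Hei}}N({\rm tr}A)'\Big)\psi\,dz .\tag{1.1}$$

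Let $B=\mathbb C[q_a^\pm,x_{a,j}]$, and let $P$ be the space with basis $v_a(-j)$, where $1\le a\le N$ and $j\ge1$. Heisenberg fields $u_a(z)$, $v_a(z)$ act on $B\otimes S(P)$. The mode $v_a(-j)$ acts by multiplication, and
$$u_a(-j)=jx_{a,j},\quad u_a(0)=0,\quad u_a(j)=j\frac{\partial}{\partial v_a(-j)},\quad v_a(0)=q_a\frac{\partial}{\partial q_a}+\alpha_a,\quad v_a(j)=\frac{\partial}{\partial x_{a,j}} .$$
For $m\in\mathbb Z^N$ put
$$Y_m(z)=q^m\exp\Big(\sum_{a,j}m_ax_{a,j}z^j\Big)\exp\Big(-\sum_{a,j}m_au_a(j)z^{-j}/j\Big).$$

**Theorem 1.1 ([B], Theorems 4.3 and 5.3, Proposition 5.2).** *A bounded module of level $c$ has the form $L=B\otimes S(P)\otimes F$, for some $\alpha\in\mathbb C^N$ and some irreducible highest weight $\mathfrak f$-module $F$ with the above central charges. The top of $F$ is $V\otimes W$, where $V$ and $W$ are finite-dimensional irreducible modules for $\dot{\mathfrak g}$ and $sl_N$. The action is*
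$$z^jy^me\mapsto{\rm Res}\,z^je(z)Y_m,\qquad z^jy^m\frac{dz}z\mapsto c\,{\rm Res}\,z^{j-1}Y_m,\qquad z^jy^m\frac{dy_a}{y_a}\mapsto c\,{\rm Res}\,z^ju_aY_m,$$
$$z^jy^m\,y_a\partial_{y_a}\mapsto{\rm Res}\,z^j\Big(:v_aY_m:+\sum_pm_pE_{pa}Y_m\Big)+\dots,$$
$$-z^{j+1}y^m\partial_z\mapsto{\rm Res}\,z^{j+1}\Big(\sum_a:v_au_aY_m:+\,\omega Y_m+\sum_{p,a}m_pu_aE_{pa}Y_m\Big)+\dots$$
*The dots stand for linear combinations of coefficients of $Y_m(z)$ and $u_a'(z)Y_m(z)$.*

As in [B], we write the eigenvalue of $I(0)$ on $F$ as $h-N\nu c$.

We now read these formulas geometrically. The ring $B$ is the coordinate ring of the space of arcs $y_a(z)=q_a\exp\sum_jx_{a,j}z^j$. Put $\eta_a=y_a'(z)/y_a(z)$.

Let $\xi\in\mathfrak g$ have current component $f$ and vector field component $\xi^0\partial_z+\sum\xi^ay_a\partial_{y_a}$. Substituting the arc, we get elements of $B((z))$:
$$n_a(\xi)=\xi^a-\eta_a\xi^0=\sum_jn_{a,j}z^j,\qquad A_{pa}(\xi)=y_p\partial_{y_p}\xi^a-\eta_a\,y_p\partial_{y_p}\xi^0 .$$
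The vector $n(\xi)$ is the component of $\xi$ normal to the arc. Its polar and regular parts give
$$\pi(\xi)=\sum_{a,\,j\ge1}n_{a,-j}\,v_a(-j)\in B\otimes P,\qquad \partial_\xi=\sum_an_{a,0}\,q_a\frac\partial{\partial q_a}+\sum_{a,\,j\ge1}n_{a,j}\frac\partial{\partial x_{a,j}} .$$
Let $\theta(\xi)$ be the $B$-linear operator by which $\xi^0\partial_z+A(\xi)+f$ acts on $B\otimes F$ through the modes of $\mathfrak f$. For $\beta\in\mathcal K$, let $\kappa(\beta)\in B$ be $c$ times the residue of $\beta$ along the arc. Grade $L$ by the degree in $S(P)$, so that $L^0=B\otimes F$.

**Lemma 1.2.** *(a) An element $\xi\in\mathfrak g$ raises the degree by at most one, and its component of degree one is multiplication by $\pi(\xi)$.*

*(b) An element $\beta\in\mathcal K$ commutes with $B$, and $\beta-\kappa(\beta)$ lowers the degree.*

*(c) For $b\in B$ the operator $[\xi,b]$ commutes with $B$.*

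*(d) On $L^0$ we have $\xi=\pi(\xi)+\partial_\xi+\theta(\xi)+\varphi_\xi$ with $\varphi_\xi\in B$. Here $\varphi_\xi=0$ for currents.*

*Proof.* The fields $Y_m(z)$ and $u_a(z)$ commute with $B$. They equal $y(z)^m$ and $\eta_a(z)$ up to terms that lower the degree. The fields $v_a(z)$ enter Theorem 1.1 linearly, and their coefficients equal $n_a(\xi)$ up to such terms. Normal ordering puts the modes $v_a(-j)$ on the left. It puts the remaining modes, which are derivations of $B$ up to constants, on the right. All four claims follow. ∎

## 2. The curves attached to a tensor product.

Let $L_1,\dots,L_k$ be bounded modules with pairwise distinct directions $w_i$ and non-zero levels $c_i$. From now on
$$L=\bigotimes L_i,\qquad B=\bigotimes B_i,\qquad P=\bigoplus P_i,\qquad F=\bigotimes F_i .$$
The symbols $\pi,\partial,\theta,\kappa$ denote sums over the $k$ arcs, each taken in its own coordinates, and $n$ denotes the collection of normal components. Lemma 1.2 remains valid.

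Let $J\subset B$ be the ideal generated by $\kappa(\mathcal K)$, and put $\mathcal M={\rm Spec}\,B/J$. All these objects are graded by $\mathfrak t$-weights, so $\mathbb T$ acts on $\mathcal M$. Points of schemes are always complex points.

**Lemma 2.1.** *(a) The map $B\otimes\mathcal R\to\bigoplus_iB((z))/B[[z]]$ has a finitely generated cokernel.*

*(b) The cokernel $Q$ of $\pi:B\otimes\mathfrak g\to B\otimes P$ is finitely generated.*

*(c) The algebra $B/J$ is finitely generated.*

*Proof.* Assign the height $j/|w_i|$ to a pole of order $j$ on the $i$-th arc, and to the variables $x_{a,j}$, $v_a(-j)$ of the $i$-th factor. Choose $m\in\mathbb Z^{N+1}$ with $\langle w_i,m\rangle=-j$, at bounded distance from $-jw_i/|w_i|^2$. For $l\ne i$,
$$-\frac{\langle w_l,m\rangle}{|w_l|}\le\frac j{|w_i|}\cos\angle(w_i,w_l)+O(1),$$
and the cosine is less than $1$. So for large $j$, the monomial $t^m$ is $z^{-j}$ times a unit of $B[[z]]$ on the $i$-th arc, while its poles on the other arcs have smaller height. Induction on height gives (a).

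Fields from $\mathfrak t$ have regular normal components on every arc. The same induction, applied to $t^my_a\partial_{y_a}$, gives (b).

Finally, $\kappa(t^mdy_a/y_a)$ is a unit times $x_{a,j}$, plus a polynomial in the $q^{\pm}$ and in variables of smaller height. This gives (c). ∎

We will use the strong residue theorem. Let $E$ be a vector bundle on a smooth affine curve. Then the sections of $E$ and of $E^*\otimes\Omega^1$ are each other's annihilators for the residue pairing of Laurent expansions at infinity.

**Theorem 2.2.** *(a) The points of $\mathcal M$ correspond bijectively to the reduced closed curves $C\subset\mathbb T$ with the following properties:*

- *$C$ has exactly $k$ branches at infinity $p_1,\dots,p_k$;*
- *${\rm ord}_{p_i}t^m=\langle w_i,m\rangle$ for all $m$;*
- *$c_i=c_l$ whenever $p_i$ and $p_l$ lie on the same irreducible component.*

*(b) The ideal $J$ acts locally nilpotently on $L/\mathcal KL$.*

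*(c) If $L/\mathfrak gL\ne0$, then such a curve exists. In particular, $\{1,\dots,k\}$ splits into subsets on each of which the levels are equal and the directions add up to zero.*

*Proof.* (a) Given such a curve, the $i$-th coordinate $z$ is a local parameter at $p_i$. The expansions of the $y_a$ define a point of ${\rm Spec}\,B$. It lies in $\mathcal M$ by the residue theorem.

Conversely, take a point of $\mathcal M$. Put $H=\bigoplus_i\mathbb C((z))$ and $H_+=\bigoplus_i\mathbb C[[z]]$, and let $O\subset H$ be the image of $\mathcal R$. Choose a constant combination $\beta$ of the forms $dt_a/t_a$ with non-zero residue on every arc. Then $O$ is isotropic for the form
$$(f,f')=\sum_ic_i{\rm Res}_i\,ff'\beta .$$
Hence $O\cap zH_+$ embeds in the dual of $H/(O+H_+)$, which is finite-dimensional by Lemma 2.1(a). So the dimension of $O\cap z^{-j}H_+$ grows at most linearly in $j$, and $O$ has Krull dimension at most one.

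No arc is constant. Thus $C={\rm Spec}\,O$ is a reduced curve, the arcs are distinct branches $p_i$ of $C$ at infinity, and every component contains one of them.

Let $X$ be the normalization of a component. For a point $p$ of $X$ at infinity, put $c_p=c_i$ if $p=p_i$, and $c_p=0$ if $p$ is none of the $p_i$. Choose $f_0$ in the conductor of $O$, non-zero on $X$ and zero on the other components. Then $\sum_pc_p{\rm Res}_p\,ff_0\beta=0$ for all regular functions $f$ on $X$.

By the strong residue theorem, the series $c_pf_0\beta$ are the expansions of a single form $\beta'$ on $X$. The rational function $\beta'/(f_0\beta)$ has the constant expansion $c_p$ at $p$, so it is constant. Hence all $c_p$ on $X$ are equal and non-zero. This also shows that there are no further branches at infinity.

(b) By Lemma 1.2(b), the subspace $\mathcal KL$ is a $B$-submodule, and $J^{d+1}$ maps the elements of degree at most $d$ into it.

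(c) By (b) we have $J\ne B$, so $\mathcal M$ has a point. The divisor of $t^m$ has degree zero on each component of the curve. ∎

The group $\mathbb T$ acts on $\mathcal M$ by translating curves. For $C\in\mathcal M$ we denote by $O_C$ its coordinate ring and by $I_C\subset\mathcal R$ its ideal. We write $\bar C=C\cup\{p_1,\dots,p_k\}$ for the completion that is smooth at infinity.

## 3. Reduction to finite dimensions.

Let $\sigma\in B$ be a non-zero homogeneous element with $\sigma Q=0$. By Lemma 1.2(c), $\mathfrak g$ acts on the $B$-module $L$ by differential operators. It therefore acts on the localization $L_\sigma$, and Lemma 1.2 holds there too.

The map $\pi:B_\sigma\otimes\mathfrak g\to B_\sigma\otimes P$ is a split surjection. Let $\mathcal A$ be its kernel. The fibre $\mathcal A_C$ at a point $C$ consists of those $\xi\in\mathfrak g$ for which $n(\xi)$ has no poles on the arcs of $C$. For such $\xi$ we regard $n(\xi)$ as the tangent vector $\partial_\xi$ at $C$.

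For $a=\sum b_j\otimes\xi_j\in\mathcal A$ and $s\in L^0_\sigma$, put $a\star s=\sum\xi_j(b_js)$. By Lemma 1.2(d),
$$a\star s=(\partial_a+\theta(a)+\varphi_a)s\in L^0_\sigma,\qquad(ba)\star s=a\star(bs)=b(a\star s)+\partial_a(b)s.\tag{3.1}$$
Here $\partial$ and $\theta$ are extended $B_\sigma$-linearly, and $\varphi_a\in B_\sigma$.

**Proposition 3.1.** *The inclusion $L^0_\sigma\subset L_\sigma$ induces an isomorphism*
$$L^0_\sigma/\mathcal A\star L^0_\sigma\cong L_\sigma/\mathfrak gL_\sigma .$$

*Proof.* Since $\pi$ is onto, Lemma 1.2(a) shows that an element of positive degree is congruent modulo $\mathfrak gL_\sigma$ to one of lower degree. So the map is surjective.

Now suppose that $\sum\xi_j\otimes s_j\in\mathfrak g\otimes L_\sigma$ has degree $d$ and that $\sum\xi_js_j\in L^0_\sigma$. Put $E=B_\sigma\otimes\mathfrak g$. The leading term of our tensor is a cycle in the Koszul complex
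$$\Lambda^2E\otimes S^{d-1}(P)\otimes F\to E\otimes S^d(P)\otimes F\to B_\sigma\otimes S^{d+1}(P)\otimes F .$$
Since $E\cong\mathcal A\oplus(B_\sigma\otimes P)$, this complex is exact in the middle for $d\ge1$. We can therefore lower $d$ by subtracting tensors
$$\xi\otimes\xi's-\xi'\otimes\xi s-[\xi,\xi']\otimes s,\qquad\deg s=d-1 .$$
This does not change $\sum\xi_js_j$. When $d=0$, the cycle lies in $\mathcal A\otimes F$, so $\sum\xi_js_j\in\mathcal A\star L^0_\sigma$. ∎

Let $a'=\sum b'_l\otimes\xi'_l$ be a second element of $\mathcal A$. The operator $[\xi,b]$ acts on $L^0_\sigma$ as $\partial_\xi(b)$. Hence the commutator of $a\star$ and $a'\star$ is $[a,a']\star$, where
$$[a,a']=\sum b_jb'_l\otimes[\xi_j,\xi'_l]+\sum\partial_a(b'_l)\otimes\xi'_l-\sum\partial_{a'}(b_j)\otimes\xi_j.\tag{3.2}$$
This commutator preserves $L^0_\sigma$, so $[a,a']\in\mathcal A$. By (3.1), $\partial_{[a,a']}=[\partial_a,\partial_{a'}]$.

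**Definition.** A *stratum* is a smooth closed subvariety $S$ of $\mathcal M_\sigma={\rm Spec}\,B_\sigma/JB_\sigma$ such that
$$T_CS=\{n(\xi)\mid\xi\in\mathcal A_C\}\quad\text{for all }C\in S.$$
It is *open* if $S=\mathcal M_\sigma$ as a scheme.

A stratum is $\mathbb T$-stable, because $\mathfrak t\subset\mathcal A$. Let $\mathfrak g_C\subset\mathfrak g$ be the subalgebra of elements whose vector field is tangent to $C$. Let $\theta_C$ be the specialization of $\theta$ at $C$.

**Theorem 3.2.** *Let $S$ be a stratum. There is a right $D$-module $\mathcal V$ on $S$ and a surjection*
$$L_\sigma/\mathfrak gL_\sigma\to\mathcal V/\mathcal V\cdot{\rm Vect}(S),$$
*which is bijective if $S$ is open.*

*For $C\in S$, the fibre of $\mathcal V$ is $F/\rho_C(\mathfrak g_C)F$. Here $\rho_C$ is a representation of $\mathfrak g_C$ that differs from $\theta_C$ by scalars, vanishes on $\mathcal K$, and equals $\theta_C$ on currents.*

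*Proof.* Let $\mathcal O$ be the coordinate ring of $S$. The derivations $\partial_a$ are tangent to $S$, so they preserve its ideal. By (3.1), the operation $\star$ descends to an action of $\mathcal A_S=\mathcal O\otimes_{B_\sigma}\mathcal A$ on $\mathcal O\otimes F$. Proposition 3.1 gives a surjection
$$L_\sigma/\mathfrak gL_\sigma\to(\mathcal O\otimes F)/\mathcal A_S\star(\mathcal O\otimes F).$$
It is bijective for open $S$, since $(B_\sigma\otimes\mathcal K)\star L^0_\sigma=JL^0_\sigma$.

The map $\partial:\mathcal A_S\to{\rm Vect}(S)$ is onto, and hence splits. Its kernel $\mathcal A^0$ is a Lie ideal with fibres $\mathfrak g_C$. For $a\in\mathcal A^0$, the expression $a\star s$ is $\mathcal O$-linear in both arguments. Put
$$\mathcal V=(\mathcal O\otimes F)/\mathcal A^0\star(\mathcal O\otimes F),\qquad s\cdot\partial_a=-a\star s .$$
By (3.1) and (3.2) this is a right $D$-module, and its quotient by vector fields is the space above.

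Specializing the action of $\mathcal A^0$ at $C$ gives $\rho_C$. It is a representation because the last two sums in (3.2) vanish on $\mathcal A^0$. Its other properties follow from (3.1) and Lemma 1.2. ∎

## 4. Conformal blocks.

For $C\in\mathcal M$, let $\Theta\subset\mathcal D$ be the Lie algebra of vector fields preserving $I_C$, with the untwisted bracket.

**Lemma 4.1.** *Let $\mathfrak m$ be a Lie ideal and an $\mathcal R$-submodule of $\Theta$. Then $[\Theta,\mathfrak m]=\mathfrak m$ in each of the following cases:*

*(a) $C$ is smooth;*

*(b) $N=1$, the only singularity of $C$ is one node $o$, and the fields in $\mathfrak m$ vanish at $o$ to second order.*

*Proof.* For $X\in\Theta$ and $f\in\mathcal R$ put $\Pi(\xi)=\xi(f)X$. We have
$$[X,f\xi]-[fX,\xi]=(X(f)+\Pi)\xi ,$$
so $\Pi$ preserves $\mathfrak m$. Since $\Pi^2=X(f)\Pi$, we get $(X(f)+\Pi)(2X(f)-\Pi)=2X(f)^2$. Therefore $X(f)^2\mathfrak m\subset[\Theta,\mathfrak m]$.

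In case (a) the functions $X(f)$ have no common zero, and we are done.

In case (b) their only common zero is $o$. So $[\Theta,\mathfrak m]$ contains $I_o^r\mathfrak m$ for some $r$, where $I_o$ is the ideal of $o$. There is a field in $\Theta$ whose linear part at the node is the identity. It acts on the finite-dimensional space $\mathfrak m/I_o^r\mathfrak m$ with positive eigenvalues, hence surjectively. ∎

Let $C\in\mathcal M$ be smooth. Its normal bundle $\mathcal N$ extends to $\bar C$ as
$$\bar{\mathcal N}={\rm coker}\big(T_{\bar C}(-\textstyle\sum p_i)\to\mathfrak t\otimes\mathcal O_{\bar C}\big).$$
The fields $y_a\partial_{y_a}$ form a frame at $p_i$, in which a vector field $\xi$ has coordinates $n_a(\xi)$. If $C$ is connected of genus $g$, then $\deg\bar{\mathcal N}=2g-2+k$. We call a smooth curve *regular* if $H^1(\bar C,\bar{\mathcal N})=0$.

Let ${\rm At}(\mathcal N^*)$ be the Lie algebra of first order differential operators on $\mathcal N^*$ with scalar symbol, and put
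$$\mathfrak a_C={\rm At}(\mathcal N^*)\ltimes(O_C\otimes\dot{\mathfrak g}).$$
Expansion at the $p_i$, in the frames dual to $y_a\partial_{y_a}$, gives a projective action of $\mathfrak a_C$ on $F$. As the proof below shows, on a regular curve this action has a unique lift to a linear one. The coinvariants
$$\mathbb V_C=F/\mathfrak a_CF$$
form the space of *conformal blocks*, cf. [TUY], [BS]. We use this name for coinvariants rather than for their dual.

**Theorem 4.2.** *(a) Every regular curve lies in an open stratum $\mathcal M_\sigma$, and*
$$L_\sigma/\mathfrak gL_\sigma\cong\mathcal V/\mathcal V\cdot{\rm Vect}(\mathcal M_\sigma).$$

*(b) The fibre of $\mathcal V$ at a regular curve $C$ is $\mathbb V_C$.*

*(c) If all points of $\mathcal M$ are regular, then $\mathcal M$ is smooth and*
$$L/\mathfrak gL\cong\mathcal V/\mathcal V\cdot{\rm Vect}(\mathcal M).$$

*Proof.* (a) Let $C$ be regular. The map $\mathcal D\to\Gamma(C,\mathcal N)$ is onto, so the fibre of $Q$ at $C$ is $H^1(\bar C,\bar{\mathcal N})=0$. Since $Q$ is finitely generated and graded, there is a homogeneous $\sigma$ with $\sigma Q=0$ and $\sigma(C)\ne0$.

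Commuting $a\star$ with $\beta\in\mathcal K$ gives $\partial_a\kappa(\beta)=\sum b_j\kappa([\xi_j,\beta])$. So the $\partial_a$ are vector fields on the scheme $\mathcal M_\sigma$.

We claim that their values fill the Zariski tangent space at $C$. A tangent vector is a collection of series $n^{(i)}\in\mathbb C[[z]]^N$, the variations of the $\log y_a(z)$. Differentiating $\kappa(\psi\,df)$ for $\psi\in I_C$ and $f\in\mathcal R$, we obtain
$$\sum_ic_i{\rm Res}_{p_i}\,\langle d\psi,n^{(i)}\rangle\,df=0 .$$
The tensors $d\psi\otimes df$ span $\Gamma(C,\mathcal N^*\otimes\Omega^1)$, and the $c_i$ are constant on components. By the strong residue theorem, the $n^{(i)}$ are the expansions of a section of $\mathcal N$. This section is $n(\xi)$ for some $\xi\in\mathcal A_C$, which proves the claim.

At any point with this property, choose functions $b_1,\dots,b_d$ whose differentials form a basis of the cotangent space. Choose $a_1,\dots,a_d\in\mathcal A$ such that the matrix $(\partial_{a_i}b_j)$ is invertible there. Near this point the $db_j$ generate the module of differentials freely. In characteristic zero this implies smoothness, and the $\partial_{a_i}$ span the tangent spaces nearby.

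Thus the points with this property form a smooth, open, $\mathbb T$-stable subset. After multiplying $\sigma$ by a homogeneous function, $\mathcal M_\sigma$ becomes a stratum containing $C$. Now apply Theorem 3.2.

(b) Fields from $\Theta$ act on $I_C/I_C^2=\Gamma(C,\mathcal N^*)$. This gives a homomorphism $\mathfrak g_C\to\mathfrak a_C$. It is onto, because derivations of $O_C$ lift to $\mathcal R$, and $I_C\mathcal D$ maps onto ${\rm End}\,\mathcal N^*$.

In the frame $dy_a/y_a-\eta_adz$, a tangent field $\xi$ acts as $\xi^0\partial_z+A(\xi)$. So $\theta_C$ is the pull-back of the projective action of $\mathfrak a_C$.

The kernel of our homomorphism is $\mathcal K\oplus(I_C\otimes\dot{\mathfrak g})\oplus\mathfrak m$, with $\mathfrak m$ as in Lemma 4.1. The representation $\rho_C$ kills the first two summands. It sends $\mathfrak m$ to scalars, and so it kills $\mathfrak m=[\Theta,\mathfrak m]$ as well. Hence $\rho_C$ is a linear lift of the projective action of $\mathfrak a_C$. The lift is unique, since $\mathfrak a_C$ is perfect by Lemma 4.1 applied to $\Theta$.

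(c) The support of $Q$ misses $\mathcal M$, so we can take $\sigma\equiv1$ modulo $J$. By Theorem 2.2(b), $\sigma$ is invertible on $L/\mathcal KL$. Thus $L/\mathcal KL=L_\sigma/\mathcal KL_\sigma$, and the proof of (a) applies with $\mathcal M_\sigma=\mathcal M$. ∎

By (3.1), a tangent vector to $\mathcal M$ acts on $\mathcal V$ as a derivative corrected by Virasoro-affine operators. This is the usual recipe for the projective connection on conformal blocks. Here the scalar $\varphi_a$ makes it flat.

For the rest of this section all levels equal $c$, and we assume
$$c\ne-h^\vee,\qquad c_{Hei}\ne0,\qquad c_{sl}\ne-N\ \text{ if }N\ge2,\tag{4.1}$$
where $h^\vee$ is the dual Coxeter number of $\dot{\mathfrak g}$.

The Sugawara construction ([B], Corollary 3.9) gives $F_i=G_i\otimes Z_i$. The factor $G_i$ is a product of irreducible modules for the affinizations of $\dot{\mathfrak g}$, $sl_N$ and $\mathbb CI$. The factor $Z_i$ is an irreducible highest weight module for a Virasoro algebra with modes $L'(j)$. The mode $L(j)$ is the sum of $L'(j)$ and an operator on $G_i$. Put $G=\bigotimes G_i$ and $Z=\bigotimes Z_i$.

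Let $C$ lie on a stratum, and let $\mathfrak j_C\subset\mathfrak g_C$ consist of the elements whose vector field vanishes on $C$. They act on $G$ alone. Put
$$U_C=G/\rho_C(\mathfrak j_C)G .$$
For regular $C$, the algebra $\mathfrak j_C$ acts through $(O_C\otimes\dot{\mathfrak g})\oplus{\rm End}\,\mathcal N^*$, so that
$$U_C=U_C^{\dot{\mathfrak g}}\otimes U_C^{sl}\otimes U_C^{Hei}.$$
The second factor is absent for $N=1$. The first factor is the standard space of $O_C\otimes\dot{\mathfrak g}$-coinvariants. When $c$ is a positive integer and the $V_i$ are integrable at level $c$, its dimension is given by the Verlinde formula, for nodal curves as well as smooth ones [TUY], [Fa].

**Lemma 4.3.** *Let $C$ be regular and connected of genus $g$. If*
$$\sum_ih_i=(1-\mu c)(2g-2+k)-N(g-1),\tag{4.2}$$
*then $U_C^{Hei}$ is isomorphic as a vector space to a polynomial ring in $g$ variables. Otherwise it is zero.*

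*Proof.* Choose algebraic connections on $\mathcal N^*$ and $T_C$ over the affine curve $C$. At $p_i$ they read $\partial_z+\Gamma_i$ and $\partial_z+\Gamma'_i$, and
$$\sum{\rm Res}\,{\rm tr}\,\Gamma_i=2g-2+k,\qquad\sum{\rm Res}\,\Gamma'_i=2g-2 .$$
Let $X=a\partial_z$ be a vector field on $C$, and let $f\in O_C$. The series $a'+\Gamma_i'a$ are the expansions of a global function. Hence
$$\sum{\rm Res}\,a''f=-\sum{\rm Res}\,a'f'=\sum{\rm Res}\,\Gamma'_iX(f).$$
Apply (1.1) to the relation $[\nabla_X,f]=X(f)$. For $\psi=X(f)$, and so by linearity for all $\psi\in O_C$, we get
$$\rho_C(\psi I)=\theta_C(\psi I)+\sum_i{\rm Res}\,\psi\Big(c_{VH}\Gamma'_i-\frac{c_{Hei}}N{\rm tr}\,\Gamma_i\Big).$$
In particular, the constant function $1$ acts by the scalar
$$\sum_i(h_i-N\nu c)+c_{VH}(2g-2)-\frac{c_{Hei}}N(2g-2+k).$$
This is the difference of the two sides of (4.2).

A complement to the constants in $O_C$ acts on the Fock space by commuting operators. Their leading terms are their polar parts. These are linearly independent and span a subspace of codimension $g$ in the space of creation operators. The claim follows. ∎

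## 5. Lines and fusion rules.

**Theorem 5.1.** *Let $3\le k\le N+2$. Suppose that $w_1,\dots,w_{k-1}$ are part of a basis of $\mathbb Z^{N+1}$, that $\sum w_i=0$, and that all levels are equal. Then $\mathcal M\cong\mathbb T\times M_{0,k}$, all its points are regular, and*
$$L/\mathfrak gL\cong\mathcal V/\mathcal V\cdot{\rm Vect}(\mathcal M).$$

*Proof.* No proper non-empty subset of the $w_i$ has zero sum, so every $C\in\mathcal M$ is irreducible. Take monomial coordinates $s_1,\dots,s_{N+1}$ dual to a basis containing $w_1,\dots,w_{k-1}$.

On the normalization of $\bar C$, the function $s_j$ has divisor $p_j-p_k$ for $j<k$, and it is constant for $j\ge k$. So the normalization is $\mathbb P^1$. In a coordinate $x$ with $p_k=\infty$ we have $s_j=\lambda_j(x-p_j)$ for $j<k$. Thus $C$ is a punctured line.

The bundle $\bar{\mathcal N}$ is a quotient of a trivial bundle on $\mathbb P^1$, so $C$ is regular. Theorem 4.2(c) now applies. Our parametrization is a bijective morphism from $\mathbb T\times M_{0,k}$ to the smooth variety $\mathcal M$, and so it is an isomorphism. ∎

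Let $k=3$, and let $L_3^\vee$ be the restricted dual of $L_3$. Then
$$(L/\mathfrak gL)^*={\rm Hom}_{\mathfrak g}(L_1\otimes L_2,L_3^\vee).$$
If $w_1,w_2$ are independent, the central character $c_1w_1+c_2w_2$ of $L_1\otimes L_2$ is non-zero. By the theorem of [P] quoted in the Introduction, every irreducible quotient of $L_1\otimes L_2$ with finite-dimensional weight spaces has the form $L_3^\vee$.

**Theorem 5.2.** *Let $L_1,L_2,L_3$ be bounded modules of non-zero levels, with $w_1,w_2$ linearly independent. Put $\mathcal H={\rm Hom}_{\mathfrak g}(L_1\otimes L_2,L_3^\vee)$.*

*(a) We have $\mathcal H=0$ unless*
$$c_1=c_2=c_3,\qquad w_1+w_2+w_3=0,\qquad\text{the weights of }L\text{ lie in }\mathbb Z^{N+1}.\tag{5.1}$$

*(b) Assume (5.1), and let $w_1,w_2$ be part of a basis. Then $\mathcal H\cong\mathbb V_C^*$, where $C$ is the line $s_1+s_2=1$, $s_3=\dots=s_{N+1}=1$.*

*(c) Assume in addition (4.1). Then $\mathcal H=0$ unless $h_1+h_2+h_3=N+1-\mu c$. In that case*
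$$\dim\mathcal H=\dim U_C^{\dot{\mathfrak g}}\cdot\dim U_C^{sl}\cdot\varepsilon .$$
*Here $\varepsilon\in\{0,1\}$ is the dimension of the Virasoro coinvariants of $Z$ on $C$. It equals $1$ if the $Z_i$ are Verma modules.*

*Proof.* (a) If $\mathcal H\ne0$, then zero is a weight of $L$, and $\sum c_iw_i=0$. So the three directions are distinct, and Theorem 2.2(c) applies.

(b) By Theorem 5.1, $\mathcal M$ is a single free $\mathbb T$-orbit. So $\mathcal V$ is a graded module over a Laurent polynomial ring. The space $\mathcal V/\mathcal V\cdot{\rm Vect}(\mathcal M)=\mathcal V/\mathfrak t\mathcal V$ is its component of weight zero. Under (5.1) this component maps isomorphically onto any fibre.

(c) Here $\bar{\mathcal N}\cong\mathcal O(1)\oplus\mathcal O^{N-1}$, so $H^1(\mathcal O)=H^1({\rm End}\,\bar{\mathcal N})=0$. Every polar part is therefore realized by an element of $\mathfrak j_C$, and $U_C$ is finite-dimensional.

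The Lie algebra ${\rm Vect}(C)$ acts on $U_C\otimes Z$ as the sum of projective actions on the two factors. It is simple and infinite-dimensional, so it acts on $U_C$ by scalars. Hence $\mathbb V_C=U_C\otimes Z/{\rm Vect}(C)Z$.

The bundle $T_{\mathbb P^1}(-p_1-p_2-p_3)$ has no cohomology. So ${\rm Vect}(C)$ projects bijectively onto the span of the modes $L'(-j)$, $j\ge1$, at the three points. By the PBW theorem, $Z$ is cyclic over the enveloping algebra of ${\rm Vect}(C)$, and it is free of rank one for Verma modules. Lemma 4.3 completes the proof. ∎

For $N=1$, integrable $V_i$ and $\varepsilon=1$, this is the Verlinde formula announced in the Introduction.

## 6. Curves of higher genus.

Throughout this section $k\ge3$, all levels equal $c$, condition (4.1) holds, and the irreducible modules $Z_i$ are Verma modules. By the Kac determinant formula, the last assumption excludes only countably many values of each highest weight.

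Let $\zeta\in Z$ be the product of the highest weight vectors. Since $k\ge3$, the weights of the units $q_a\in B$ span a sublattice of finite index. So $\mathbb T$ acts on $\mathcal M$ with finite stabilizers and closed orbits.

**Proposition 6.1.** *Let $S$ be a stratum on which $h^0(\mathcal O_{\bar C})=1$ and $h^1(\mathcal O_{\bar C})=g$ is constant. There is a graded quotient $\mathcal U$ of $\mathcal O\otimes G$, with fibres $U_C$, such that the weight zero component of $\mathcal U\otimes\zeta$ embeds in $\mathcal V/\mathcal V\cdot{\rm Vect}(S)$.*

*Proof.* Give $Z$ the PBW filtration. Then ${\rm gr}\,Z=S(P')$, where $P'$ is spanned by the modes $L'(-j)$, $j\geq 1$, at all punctures. The operator $a\star$ raises this degree by at most one. Its leading term is an $\mathcal O$-linear map $\pi':\mathcal A_S\to\mathcal O\otimes P'$, which records the polar parts of $\xi^0/z$.

Along an arc we have
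$$\xi=(\xi^0/z)\Big(z\partial_z+\sum z\eta_a\,y_a\partial_{y_a}\Big)+\sum n_a(\xi)\,y_a\partial_{y_a}.$$
So $\pi$ and $\pi'$ together record the polar part of $\xi$ as a $\mathfrak t$-valued function. By Lemma 2.1(a), the cokernel of $\pi'$ is finitely generated, and its fibres are $H^1(\mathcal O_{\bar C})\otimes\mathfrak t$. These have constant dimension, so the cokernel is projective.

It follows that the image $\mathcal E$ and the kernel $\mathcal A'$ of $\pi'$ are direct summands. The fibre of $\mathcal A'$ consists of those $\xi$ whose vector field is constant on $C$. In other words, it is $\mathfrak t\oplus\mathfrak j_C$.

The map $\partial$ embeds $\mathcal O\otimes\mathfrak t$ as a subbundle of ${\rm Vect}(S)$. It sends each fibre of $\mathcal A'$ into this subbundle. Since $S$ is reduced, we get
$$\mathcal A'=(\mathcal O\otimes\mathfrak t)\oplus\mathcal J,\qquad\mathcal J=\mathcal A'\cap\mathcal A^0,$$
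and $\mathcal J$ has fibres $\mathfrak j_C$.

The elements of $\mathcal J$ are precisely those that act $\mathcal O$-linearly and on the factor $G$ alone. Hence $\mathcal J$ is a Lie ideal. Put $\mathcal U=(\mathcal O\otimes G)/\mathcal J\star(\mathcal O\otimes G)$.

Since $\mathfrak t$ acts semisimply, $\mathcal V/\mathcal V\cdot{\rm Vect}(S)$ is the weight zero part of the cokernel of
$$\star:\mathcal A_S\otimes_{\mathcal O}\mathcal U\otimes Z\to\mathcal U\otimes Z .$$
For $d\in\mathfrak t$ we have $(b\otimes d)\star s=d(bs)$, which vanishes when $bs$ has weight zero. So in weight zero this map factors through $\mathcal E\otimes_{\mathcal O}\mathcal U\otimes Z$.

Take a tensor of weight zero in this space whose image lies in $\mathcal U\otimes\zeta$. Its leading term is a cycle in the Koszul complex $\Lambda\mathcal E\otimes\mathcal U\otimes S(P')$. This complex has no higher homology, because $\mathcal E$ is a direct summand of $\mathcal O\otimes P'$.

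As in Proposition 3.1, we lower the degree by subtracting tensors
$$a\otimes(a'\star s)-a'\otimes(a\star s)-[a,a']\otimes s .$$
In degree zero the only cycle is $0$. So the image of our tensor is zero, as required. ∎

**Corollary 6.2.** *Suppose that the weights of $L$ lie in $\mathbb Z^{N+1}$. Let $\mathcal C$ be a set of curves with trivial stabilizers, in distinct $\mathbb T$-orbits, each lying on a stratum as in Proposition 6.1. Then $\bigoplus_{C\in\mathcal C}U_C^*$ embeds in $(L/\mathfrak gL)^*$.*

*Proof.* An element $\psi\in U_C^*$ defines a functional on the weight zero part of $\mathcal U\otimes\zeta$. Extend it to $\mathcal V/\mathcal V\cdot{\rm Vect}(S)$, linearly in $\psi$, and pull it back to $L$. We get an invariant functional. Its value on a weight zero vector $s\in B\otimes G\otimes\zeta$ is $\psi(s(C))$.

Our orbits are closed, disjoint and free. So $s$ can be given arbitrary values at any finite number of curves from $\mathcal C$. This proves injectivity. ∎

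Now let $N=1$ and $\sum w_i=0$. Let $\Delta$ be the lattice polygon whose edges have lattice length one and inner normals $w_i$. Let $g$ be the number of its interior lattice points.

The points of $\mathcal M$ are the curves $f=0$ with Newton polygon $\Delta$. The curve $\bar C$ is the closure of $C$ in the toric surface of $\Delta$. We have $h^0(\mathcal O_{\bar C})=1$ and $h^1(\mathcal O_{\bar C})=g$, see [Kh].

**Theorem 6.3.** *Suppose that the weights of $L$ lie in $\mathbb Z^2$ and that*
$$\sum h_i=g-1+k-\mu c(2g-2+k).$$
*Then the space of $\mathfrak g$-invariant functionals on $L$ contains*
$$\bigoplus_C\big(U_C^{\dot{\mathfrak g}}\big)^* .$$
*The sum is over all smooth curves with Newton polygon $\Delta$ and trivial stabilizer, taken up to translation.*

*Proof.* For such a curve, $\bar{\mathcal N}$ is a line bundle of degree $2g-2+k$. So $C$ is regular. Apply Theorem 4.2, Lemma 4.3 and Corollary 6.2. ∎

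A generic curve with Newton polygon $\Delta$ is smooth and has trivial stabilizer. Every genus occurs already for three modules, with directions $(1,0)$, $(1,2g+1)$ and $(-2,-2g-1)$.

For $k=3$, Pick's formula gives $|\det(w_1,w_2)|=2g+1$. When $g\ge1$, nodal curves remove the condition on the $h_i$. Together with Theorem 5.2(a), this settles all triples with independent $w_1,w_2$ and generic parameters.

**Theorem 6.4.** *Let $N=1$ and $k=3$, assume (5.1), and let $\mathcal H={\rm Hom}_{\mathfrak g}(L_1\otimes L_2,L_3^\vee)$.*

*(a) Let $c\notin\mathbb Q$ and $g=0$. Then $\dim\mathcal H=\dim(V_1\otimes V_2\otimes V_3)^{\dot{\mathfrak g}}$ if $h_1+h_2+h_3=2-\mu c$. Otherwise $\mathcal H=0$.*

*(b) Let $c\notin\mathbb Q$ and $g\ge1$. Then $\mathcal H$ is infinite-dimensional if the highest weights of $V_1,V_2,V_3$ add up to an element of the root lattice. Otherwise $\mathcal H=0$.*

*(c) Let $c$ be a positive integer, let the $V_i$ be integrable at level $c$, and let $g\ge1$. If the genus $g$ Verlinde number of $V_1,V_2,V_3$ is non-zero, then $\mathcal H$ is infinite-dimensional.*

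*Proof.* For $c\notin\mathbb Q$, the irreducible affine modules are induced from their tops. By the PBW theorem, their tensor product is induced, as an $O_C\otimes\dot{\mathfrak g}$-module, from the $\dot{\mathfrak g}$-module $V_1\otimes V_2\otimes V_3\otimes S(\dot{\mathfrak g}\otimes H^1(\mathcal O_{\bar C}))$. Thus
$$U_C^{\dot{\mathfrak g}}\cong\big(V_1\otimes V_2\otimes V_3\otimes S(\dot{\mathfrak g}^{\oplus g})\big)^{\dot{\mathfrak g}}.$$
With Theorem 5.2 this proves (a).

The condition in (b) is necessary, since $\dot{\mathfrak g}\subset\mathfrak g$. When it holds, $U_C^{\dot{\mathfrak g}}\ne0$, because every irreducible module with weights in the root lattice occurs in $S(\dot{\mathfrak g})$, see [Ko].

It remains to find, for $g\ge1$, a curve with one node that satisfies the hypotheses of Corollary 6.2, and for which $U_C$ is $U_C^{\dot{\mathfrak g}}$ tensored with an infinite-dimensional space.

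*Existence of a nodal curve.* Write an interior lattice point as a convex combination $m_0=\sum\lambda_vv$ of the three vertices of $\Delta$. Put $f=\sum\lambda_vt^{v-m_0}-1$. The singular points of $f=0$ are the solutions of $t^{v-m_0}=1$ for all $v$. The Hessian at these points is $\sum\lambda_v(v-m_0)^{\otimes2}$, which is positive definite. So they are nodes.

For any nodal $C\in\mathcal M$, let $\mathfrak n$ be the ideal sheaf of the nodes and $\tilde C$ the normalization of $\bar C$. Adjunction gives
$$H^1(\bar C,\mathfrak n\otimes\mathcal O(\Delta))=H^1\big(\tilde C,\Omega^1(p_1+p_2+p_3)\big)=0.\tag{6.1}$$
So the nodes impose independent conditions and can be smoothed independently. The variety $\Sigma$ of curves whose only singularity is one node $o$ is therefore non-empty and smooth. Its tangent space consists of the polynomials supported in $\Delta$ that vanish at $o$, modulo $f$. A translation preserving such a curve fixes $o$, so the stabilizer is trivial.

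*Construction of a stratum.* Let $C\in\Sigma$. On each arc we have $n(\xi)=\xi(f)/(y\partial_yf)$, and $\xi(f)$ runs through the ideal $\mathfrak n\subset O_C$. So the fibre of $Q$ at $C$ is the space (6.1), which is zero.

The normal component is regular exactly when $\xi(f)|_C$ is a section of $\mathcal O(\Delta)$ on $\bar C$. Such sections are the restrictions of polynomials supported in $\Delta$.

The injective morphism $\Sigma\to\mathcal M$ has differential $\delta f\mapsto-\delta f/(y\partial_yf)$. So it identifies $T_C\Sigma$ with $\{n(\xi)\mid\xi\in\mathcal A_C\}$. In characteristic zero an injective morphism is generically an embedding. Hence, for a suitable homogeneous $\sigma$, a non-empty open part of $\Sigma$ is a stratum.

*The fibre.* Let $C$ lie on this stratum. A field $fX\in\mathfrak j_C$ acts on $G$ as the Heisenberg current $X(f)I$ plus a scalar. The kernel of the map $fX\mapsto X(f)|_C$ is $f\Theta$. It acts by scalars, and hence by zero, in view of Lemma 4.1(b).

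So $U_C$ is the tensor product of $U_C^{\dot{\mathfrak g}}$ with the coinvariants of the abelian algebra $\mathfrak n$ in the Heisenberg Fock space. The ideal $\mathfrak n$ contains no non-zero constants. Its polar parts are therefore independent, and they span a subspace of codimension $g$. As in Lemma 4.3, these coinvariants form a polynomial space in $g\ge1$ variables, for any values of the $h_i$.

Corollary 6.2 now gives (b) and (c). ∎
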